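\documentclass[11pt,letterpaper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\M}{{\cal M}}

\begin{document}

\centerline{\Huge Solvable Ising Cosmology}
\vskip 1.5cm
\hrule
\vskip 2ex
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\noindent
We construct a local three-dimensional field theory, solvable at large $N$, whose holographic
scalar spectrum is governed at all scales by the Ising critical exponent $\eta$. The spectral index
rises monotonically from $1-\eta$ to $1+\eta$, and its running equals
$\frac12[\eta^2-(1-n_S)^2]$ up to a relative error that we bound by $4\%$.
\vskip 2ex
\hrule

\section{Introduction}

This note derives the relation $n_S=1-\eta$, between the index of primordial scalar fluctuations and
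the anomalous dimension of the $d=3$ Ising field, as the long-wavelength limit of a spectrum that we
compute at all scales. The relation was proposed by Irges, Kalogirou and Koutroulis \cite{IKK}.
They obtained it from a postulated eigenvalue equation for the 2-point function of the trace $\Theta$
of the energy-momentum tensor. A later diagrammatic calculation in $\phi^4$ theory gave a different
eigenvalue and left the choice of $\eta$ as an assumption \cite{IK}.

Our set up consists of $N$ copies of the Ising CFT, a free scalar and a free fermion, coupled through
one operator of dimension exactly $3+\eta/2$. At leading order in $1/N$ we find the spectral density
of $\Theta$ to all orders in the coupling and in $\eta$. From it follow sharp bounds on $n_S$, a
relation without free parameters between $n_S$ and its running, and the tensor to scalar ratio.
The holographic dictionary of \cite{MS,McFadden} is taken as given.
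The closest previous calculations \cite{BMS,McFadden} treat an unspecified CFT with an adjustable
nearly marginal operator, through second order in conformal perturbation theory. Here the CFT is
explicit, the small parameter is a known number and the series is summed.

\section{The spectral index $n_S$ from an Ising flow}

Write the momentum space correlator of the boundary energy-momentum tensor as
$\langle T_{ij}T_{kl}\rangle=A\,\Pi_{ijkl}+B\,\pi_{ij}\pi_{kl}$, where $\pi$ and $\Pi$ are the transverse and
transverse traceless projectors, so that $\langle\Theta\Theta\rangle=4B$. The dimensionless power spectra
are \cite{MS,McFadden}
\be\label{dict}
P_S=\frac{k^3}{4\pi^2\,{\rm Im}\langle\Theta\Theta\rangle}\, ,\qquad
P_T=\frac{2k^3}{\pi^2\,{\rm Im}A}\, ,
\ee
with the imaginary parts taken after $k\to-ik$. The overall sign that accompanies the continuation to
de Sitter space is already included, so the correlators are those of a unitary theory.
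We define $n_S-1=d\ln P_S/d\ln k$ and $\alpha_S=dn_S/d\ln k$.

Suppose that a flow enters its IR fixed point along an operator ${\cal O}$ of dimension $\Delta$.
Then $\Theta=(\Delta-3)g{\cal O}$, its correlator scales as $k^{2\Delta-3}$, and
\be\label{IRtilt}
n_S\to 1-2(\Delta-3)\qquad (k\to0)\, .
\ee
This is well known \cite{Larsen,BMS}. In the Ising model alone $\Delta=3+\omega$ with
$\omega\simeq0.83$ \cite{Reehorst}, which gives $1-2\omega$.\footnote{This agrees with the
perturbative eigenvalue of \cite{IK}, twice the anomalous dimension of the quartic operator. The
appearance of $\omega$ in the approach of \cite{Larsen} is also remarked on in \cite{IKK}.}
To obtain $1-\eta$ we need an operator of dimension $3+\eta/2$.

The Ising field $\sigma$ has dimension $(1+\eta)/2$, with $\eta=0.0362976$ \cite{Chang}. A free real
scalar $\phi$ has dimension $1/2$, and the Hermitian mass operator $\bar\psi\psi$ of a free two-component
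Dirac fermion has dimension $2$. In the product of the three CFTs, $\sigma\phi\bar\psi\psi$ is therefore a
primary of the required dimension.\footnote{Multiplying $\sigma$ by a decoupled field to make a nearly
marginal operator is an idea of \cite{BRRZ}, where that field is non-local. Large $N$ flows built from
copies of the Ising CFT appear in \cite{Binder}.}
We take $N$ copies of the product and define
\be\label{action}
S=\sum_{a=1}^N S^{(a)}_{\rm CFT}+g\int d^3x\,\Sigma\Psi\, ,\qquad
\Sigma=\frac{1}{\sqrt N}\sum_a\sigma_a\phi_a\, ,\qquad
\Psi=\frac{1}{\sqrt N}\sum_a\bar\psi_a\psi_a\, .
\ee
The scalars are conformally coupled. All other relevant and marginal couplings are tuned to zero, in a
scheme that drops power divergences. The action preserves fermion number, the flips
$(\sigma_a,\phi_a)\to-(\sigma_a,\phi_a)$, and parity combined with $\sigma_a\to-\sigma_a$ for all
$a$.\footnote{For $N=1$ the invariant scalar primaries with $0<\Delta\le3$ are
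$\phi^2,\phi^4,\phi^6,\epsilon$ and $\epsilon\phi^2$, where $\epsilon$ is the Ising energy operator.
The next one is $\sigma\phi\bar\psi\psi$. Once those five are tuned it is the generic direction of
approach to the fixed point.}
Since the only scale is $g$, of mass dimension $-\eta/2$,
\be\label{Theta}
\Theta=\frac{\eta}{2}\,g\,\Sigma\Psi\, .
\ee
In conformal perturbation theory \eq{IRtilt} now gives $n_S\to1-\eta$ for every $N\ge1$. Indeed, the
dimensionless coupling $\hat g=g\mu^{\eta/2}$ has $\beta=\eta\hat g/2$, and the coefficient $c_\Theta$ of
$\langle\Theta\Theta\rangle$ is proportional to $\hat g^2$ at lowest order. Hence
$\beta\,\partial c_\Theta/\partial\hat g=\eta\,c_\Theta$, which is the equation postulated in \cite{IKK}.

At large $N$ the whole flow can be followed. At $g=0$ a connected correlator of $n$ operators $\Sigma$ or
$\Psi$ scales as $N^{1-n/2}$. Expand in $g$, drawing each such correlator as a node and each insertion of
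$\Sigma\Psi$ as a line that joins two legs. A connected graph with $L$ loops then scales as $N^{1-L}$.
One-point functions vanish by symmetry. Thus there are no trees, and the only graphs with $L=1$ are closed
chains of 2-point functions. To leading order $\Sigma$ and $\Psi$ are Gaussian, and at separated points
\be\label{ThTh}
\langle\Theta(x)\Theta(0)\rangle=\frac{\eta^2g^2}{4}
\left[D_{\Sigma\Sigma}(x)D_{\Psi\Psi}(x)+D_{\Sigma\Psi}(x)^2\right]+O(1/N)\, ,
\ee
where the $D$'s are the sums of open chains.

The Fourier transform of $|x|^{-2\Delta}$ is
$\pi^{3/2}2^{3-2\Delta}k^{2\Delta-3}\,\Gamma(\frac32-\Delta)/\Gamma(\Delta)$. The undeformed 2-point
functions are therefore $G_\Sigma=c_\Sigma k^{\eta-1}$ and $G_\Psi=-c_\Psi k$, with $c_\Sigma,c_\Psi>0$. Define
\be
u=-g^2G_\Sigma G_\Psi\equiv\left(\frac{k}{k_\star}\right)^{\eta}>0\, ,\qquad f(u)=\frac{u}{1+u}\, .
\ee
The chains are geometric series,\footnote{This resummation for a deformation ${\cal O}_1{\cal O}_2$ is
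standard \cite{Witten,BBDR}.} with sums
\be\label{props}
D_{\Sigma\Sigma}=\frac{G_\Sigma}{1+u}=\frac{f}{g^2c_\Psi k}\, ,\qquad
D_{\Psi\Psi}=\frac{G_\Psi}{1+u}=-c_\Psi k\,(1-f)\, ,\qquad
D_{\Sigma\Psi}=\frac{f}{g}\, .
\ee
For $u\to\infty$ they describe a UV fixed point, at which $\Sigma$ and $\Psi$ have dimensions $1$ and
$2-\eta/2$. There is no Landau pole, because $|\arg u|\le\theta\equiv\pi\eta/2$ throughout ${\rm Re}\,k\ge0$.
Each propagator consequently has, for $x\neq0$, the representation
\be
D(x)=\int_0^\infty dm\,\rho(m)\,\frac{e^{-m|x|}}{4\pi|x|}\, ,\qquad
\rho(m)=\frac{2m}{\pi}\,{\rm Im}\,D(k=-im)\, .
\ee
Writing $f(ue^{\pm i\theta})=R\pm iI$, that is
\be
R(u)=\frac{u(u+\cos\theta)}{1+2u\cos\theta+u^2}\, ,\qquad
I(u)=\frac{u\sin\theta}{1+2u\cos\theta+u^2}\, ,
\ee
we find, with $u$ evaluated at $k=m$,
\be
\rho_{\Sigma\Sigma}=\frac{2R}{\pi g^2c_\Psi}\, ,\qquad
\rho_{\Psi\Psi}=\frac{2c_\Psi m^2}{\pi}(1-R)\, ,\qquad
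\rho_{\Sigma\Psi}=-\frac{2mI}{\pi g}\, .
\ee
This matrix is positive, as unitarity demands, since $0<R<1$ and $R(1-R)-I^2=I\cot\theta>0$.

The products in \eq{ThTh} are evaluated with the three-dimensional identity
\be
\frac{e^{-m_1|x|}}{4\pi|x|}\,\frac{e^{-m_2|x|}}{4\pi|x|}
=\frac{1}{4\pi}\int_{m_1+m_2}^\infty dm\,\frac{e^{-m|x|}}{4\pi|x|}\, .
\ee
Rescaling $m_1$ and $m_2$ by $m$ gives $\rho_{\Theta\Theta}=\eta^2m^4J/4\pi^3$, or
${\rm Im}\langle\Theta\Theta\rangle=\eta^2k^3J/8\pi^2$, where
\be\label{J}
J(u)=\int_{\cal T}dx\,dy\,\Big\{y^2R(ux^\eta)\big[1-R(uy^\eta)\big]+xy\,I(ux^\eta)\,I(uy^\eta)\Big\}
\ee
and ${\cal T}$ is the triangle $x,y>0$, $x+y<1$. As a check, for small $u$ we have
$J\to2u\cos\theta/\prod_{j=1}^4(j+\eta)$. The same value follows from the direct Fourier transform of the
undeformed correlator of $\Sigma\Psi$, which is proportional to $|x|^{-6-\eta}$.

To set the amplitude we take $K$ decoupled replicas of \eq{action}, which multiplies all connected
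correlators of $T_{ij}$ by $K$. The scalar spectrum is then
\be\label{PS}
P_S(k)=\frac{2}{K\eta^2\,J\big((k/k_\star)^\eta\big)}\, .
\ee
We show in the next section that for any $0<\eta\le0.04$, and at every $k$, it satisfies
\be\label{main}
1-\eta<n_S<1+\eta\, ,\qquad
\alpha_S=\frac12\left[\eta^2-(1-n_S)^2\right](1+\delta)\, ,\qquad |\delta|\le30\,\eta^2\, .
\ee
The lower and upper bounds on $n_S$ are its limits for $k\to0$ and $k\to\infty$.
For the Ising exponent $|\delta|<0.04$, so the running is positive and smaller than $7\times10^{-4}$.
If $k_0$ is the scale at which $n_S=1$, then uniformly in $k$
\be\label{tanh}
n_S=1+\eta\tanh\left(\frac{\eta}{2}\ln\frac{k}{k_0}\right)+O(\eta^3)\, .
\ee

The number $1-\eta=0.9637$ is thus a strict lower bound on the index. This matters for the
comparison with data. Current CMB measurements give $n_S=0.9682\pm0.0032$, and $n_S=0.9728\pm0.0029$ when
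DESI is added \cite{Balkenhol}. The second value lies $3.1$ standard deviations above $1-\eta$, but both are
inside the range of \eq{main}. They fix $k_\star$ and lead respectively to
\be
\alpha_S=(1.5\pm1.0)\times10^{-4}\, ,\qquad \alpha_S=(2.9\pm0.8)\times10^{-4}\, ,
\ee
well below present sensitivity.\footnote{The thermal argument of \cite{IKK2} gave $\alpha_S=0.0186$.
Duals with a logarithmically running coupling give $\alpha_S=(1-n_S)^2$; see \cite{Cheslog}. A crossover from
red to blue between two fixed points, with a different profile and a free exponent, was found in \cite{BMS}.}

\section{The running of the index}

We now prove \eq{main} and \eq{tanh} from \eq{J}. Introduce two signs $s,s'=\pm1$ and a Feynman parameter
$\lambda\in[0,1]$, and set
\be
X=x^\eta e^{is\theta},\quad Y=y^\eta e^{is'\theta},\quad Z=\lambda X+(1-\lambda)Y,\quad
W=\frac{1+u}{1+uZ},\quad \chi=\frac{u}{(1+u)^2}\le\frac14\, .
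\ee
The integrand of \eq{J} equals $\frac14\sum_{s,s'}(y^2+ss'xy)f(uX)[1-f(uY)]$, and
$f(uX)[1-f(uY)]=uX\int_0^1d\lambda\,(1+uZ)^{-2}$. In terms of the linear functional
\be
\M[F]=3\sum_{s,s'}\int_0^1d\lambda\int_{\cal T}dx\,dy\,(y^2+ss'xy)\,X\,F
\ee
we therefore have, with a dot denoting $u\,d/du$,
\be\label{Jpm}
J=\frac{\chi}{12}\M[W^2]\, ,\qquad
J+\dot J=\frac{\chi\,\M[W^3]}{6(1+u)}\, ,\qquad
J-\dot J=\frac{u\chi\,\M[ZW^3]}{6(1+u)}\, .
\ee
All these averages are real, because reversing both signs conjugates the integrand.
Also $J>0$, by \eq{J}. Let $\nu=(n_S-1)/\eta=-\dot J/J$. Then
\be\label{ratio}
\frac{1+\nu}{1-\nu}=u\,\frac{\M[ZW^3]}{\M[W^3]}\, .
\ee
Since $\alpha_S=\eta^2\dot\nu$, the logarithmic derivative of the left side is the factor $1+\delta$ in
\eq{main}. Differentiating the right side and using $(1+u)W^3=(1+uZ)W^4$ gives the exact expression
\be\label{delta}
\delta=-\frac{3\chi\,V}{\M[W^3]\,\M[ZW^3]}\, ,\qquad V=\M[W^4]\,\M[Z^2W^4]-\M[ZW^4]^2\, .
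\ee
It remains to bound the two factors in the denominator from below, and $|V|$ from above.

Let $c=\cos\theta$ and $\xi=-\ln\min(x,y)$, and let a subscript $0$ denote the value with the phases
$e^{\pm i\theta}$ removed. Both $Z$ and $1/W$ are positive combinations of numbers whose phase is at most
$\theta$ in magnitude, so $|\arg Z|,|\arg W|\le\theta$ and
\be\label{point}
cZ_0\le|Z|\le Z_0\, ,\qquad 1\le W_0\le|W|\le\frac{W_0}{c}\le\frac{e^{\eta\xi}}{c}\, ,\qquad
|Z-1|^2\le\eta^2\Big(\xi^2+\frac{\pi^2}{4}\Big)\, .
\ee
The last inequality uses $|e^a-1|\le|a|$ for ${\rm Re}\,a\le0$. These bounds are uniform in $u$ and
justify the differentiations above. The absolute value of the weight in $\M$, summed over the signs, is at
most $12y\max(x,y)$. The integral we need is
\be
\Lambda(p)=12\int_{\cal T}dx\,dy\;y\max(x,y)\,e^{p\xi}=\frac{3\cdot2^p\,(3-p)}{(1-p)(2-p)(4-p)}\, ,
\ee
obtained by symmetrizing in $x,y$ and changing variables to $x+y$ and $\min(x,y)/(x+y)$.
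Both $\Lambda$ and $\Lambda''$ increase with $p$. For $\eta\le0.04$ we have $\theta\le\pi/50$,
$\Lambda(4\eta)\le\Lambda(0.16)<1.604$ and $\Lambda''(4\eta)\le\Lambda''(0.16)<11.41$.

\begin{itemize}
\item For the denominator, let $F$ stand for $XW^3$ or $XZW^3$. By \eq{point}, $|\arg F|\le5\theta$ and
$cF_0\le|F|\le c^{-3}F_0$. Hence $0.949F_0\le{\rm Re}\,F\le1.006F_0$ for all four choices of signs. Two choices
have $ss'=1$ and two have $ss'=-1$, so the corresponding average is at least
\be
12\int_0^1d\lambda\int_{\cal T}dx\,dy\,\big(0.949\,y^2-0.0285\,xy\big)F_0\, .
\ee
As $F_0\le e^{4\eta\xi}$, the negative term has magnitude at most $0.0285\,\Lambda(4\eta)<0.046$.
In the positive term $F_0\ge x^\eta$ in the first case, and $F_0\ge x^{(1+\lambda)\eta}y^{(1-\lambda)\eta}$ in the
second. The weight $12y^2$ is a probability density on ${\cal T}$, for which $\ln x$ and $\ln y$ have means
$-25/12$ and $-7/12$. Jensen's inequality then gives
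\be\label{lower}
\M[W^3]\ge0.949\,e^{-25\eta/12}-0.046>0.82\, ,\qquad
\M[ZW^3]\ge0.949\,e^{-41\eta/12}-0.046>0.78\, .
\ee
Both averages are also at most $c^{-3}\Lambda(4\eta)<1.62$.

\item For the numerator, write $\M[FW^4]=\int F\,d\mu$ with a complex measure $\mu$. Then
$V=\frac12\iint(Z-Z')^2d\mu\,d\mu'$, and so
\be
|V|\le\frac12\iint|Z-Z'|^2\,d|\mu|\,d|\mu'|\le\int d|\mu|\,\int|Z-1|^2\,d|\mu|\, .
\ee
By \eq{point} the first factor on the right is at most $c^{-4}\Lambda(4\eta)<1.62$. The second is at most
$c^{-4}\eta^2[\Lambda''(4\eta)+\pi^2\Lambda(4\eta)/4]<15.5\,\eta^2$.
\end{itemize}

Equations (\ref{Jpm}) and (\ref{lower}) show that $J\pm\dot J>0$, which is $|\nu|<1$. The ratio of averages
in \eq{ratio} is bounded away from zero and infinity, so $\nu\to-1$ for $u\to0$ and $\nu\to1$ for $u\to\infty$.
Finally, \eq{delta} gives
\be
|\delta|\le\frac{3\times1.62\times15.5}{0.82\times0.78}\,\eta^2\chi<120\,\eta^2\chi\le30\,\eta^2\, .
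\ee
This proves \eq{main}. Because $\int_0^\infty\chi\,du/u=1$, the logarithm of \eq{ratio} differs from
$\eta\ln(k/k_0)$ by at most $120\eta^2$, which proves \eq{tanh}.

The constant $30$ is generous, as the leading term of $\delta$ shows. Expand $Z=1+\eta z+O(\eta^2)$ and
$W=1-\eta fz+O(\eta^2)$, with
$z=\lambda(\ln x+i\pi s/2)+(1-\lambda)(\ln y+i\pi s'/2)$. The required moments are derivatives of
$\int_{\cal T}x^ay^b\,dx\,dy=\Gamma(a+1)\Gamma(b+1)/\Gamma(a+b+3)$:
\be\label{moments}
\M[1]=1-\frac{25}{12}\eta+O(\eta^2)\, ,\quad \M[z]=-\frac43+O(\eta)\, ,\quad
\M[z^2]=\frac{107}{36}-\frac{19\pi^2}{72}+O(\eta)\, .
\ee
Thus $V=(86-19\pi^2)\eta^2/72+O(\eta^3)$. Using $4\chi=1-\nu^2+O(\eta)$ we obtain
\be
\delta=\frac{19\pi^2-86}{96}\left[\eta^2-(1-n_S)^2\right]+O(\eta^3)\, .
\ee
For the Ising exponent this term never exceeds $0.14\%$.

\section{Tensor fluctuations}

The same counting of graphs determines the tensor spectrum. The term of order $N$ in $A$ comes from trees
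with two insertions of $T_{ij}$. A tree with at least one line has two or more end nodes, each of which must
carry a $T_{ij}$. It therefore contains $\langle T_{ij}\Sigma\rangle$ or $\langle T_{ij}\Psi\rangle$, and these vanish by
symmetry. So $A$ keeps its undeformed value at this order. A free real scalar contributes $k^3/256$ and a Dirac
fermion twice as much \cite{MS}. The Ising CFT contributes $c_I\simeq0.9465$ times the scalar value
\cite{Chang,Reehorst}. From \eq{dict} and \eq{PS}, at leading order in $1/N$,
\be\label{r}
P_T=\frac{512}{\pi^2(3+c_I)KN}\, ,\qquad r=\frac{P_T}{P_S}=\frac{256\,\eta^2J}{\pi^2(3+c_I)N}\, .
\ee
The tensor spectrum is flat, and $r$ is positive along the entire flow.

We can trade $J$ for the measured tilt. Equations (\ref{Jpm}) and (\ref{moments}) give
\be
J=\frac{1-\nu^2}{48}\,\frac{\M[W^2]^3}{\M[W^3]\,\M[ZW^3]}
=\frac{1-\nu^2}{48}\left(1-\frac34\eta+O(\eta^2)\right) ,
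\ee
and hence
\be
r=\frac{16\left[\eta^2-(1-n_S)^2\right]}{3\pi^2(3+c_I)N}\left(1-\frac34\eta+O(\eta^2)\right) .
\ee
Its maximum is about $1.8\times10^{-4}/N$, far below the limit $r<0.034$ of \cite{Balkenhol}.
For $n_S=0.9728$ we get $r\simeq7.7\times10^{-5}/N$, and the observed $P_S\simeq2.1\times10^{-9}$ requires
$K\simeq8\times10^{13}$. A detection of primordial tensor modes by planned experiments would exclude the model,
as would a negative running or an index below $0.9637$.

It is the Ising exponent itself that enters these formulae, although the theory has many degrees of freedom.
Passing to the $O(n)$ model would not achieve this, since its exponent falls as $8/(3\pi^2n)$ at large $n$
\cite{Henriksson}. Here the large numbers count copies, which leaves $\eta$ unchanged. Moreover $\ln Z$ is
proportional to $K$ for the partition function $Z$ in any background metric, so the sign continuation
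built into \eq{dict} amounts to $K\to-K$.

The scope of the result is as follows. The field content was chosen to produce $\eta$: replacing $\phi$ by a
second Ising field gives \eq{PS} with $\eta\to2\eta$. The scale $k_\star$ is free, so the index at the pivot
scale is bounded but not predicted. The all-scale results hold for $N\to\infty$ at fixed $k/k_\star$, and we have
not computed their $1/N$ corrections. At finite $N$ we claim only the limit $n_S\to1-\eta$, in conformal
perturbation theory and on the tuned trajectory. The free scalars have flat directions, and we have expanded
around the symmetric vacuum without studying its stability beyond leading order. A positive term
$(\sum_a\phi_a^2)^3/N^2$ may be added to lift these directions. It is marginal and enters the graphs only as a
trivalent vertex, so it leaves \eq{PS} and \eq{r} unchanged, although at finite $N$ its logarithmic running would
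take over in the extreme IR. As in \cite{IKK,BMS,McFadden}, the exit from the holographic phase is not described.

\end{document}
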